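# Isolating and amplifying the imprint of screened dark energy on nonlocal quantum correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Screened scalar fields shift the Clauser-Horne-Shimony-Holt (CHSH) parameter of a spin singlet carried around the Earth, but the known shift is minute and must be separated from a General Relativity (GR) background. We construct a Bell test in which this background cancels and the scalar signal is amplified. The two spins follow a figure-eight track enclosing the Earth, guided magnetically at two rapidities whose hyperbolic sines have a product fixed by the gyromagnetic factor. We derive their relative rotation exactly, for any static background with an equatorial reflection symmetry and any scalar profile. Thomas precession and the entire first-order GR term drop out, without knowledge of the Earth's mass or multipoles. The gain per lap is unbounded, whereas it is at most one per particle if the speeds are equal, and zero if the guiding force exerts no torque. For the chameleon, the ratio of screening to GR contributions improves by a factor $2\times10^{8}$. At the LAGEOS-2 limit and at equal flight time, the idealized CHSH signal rises from $2\times10^{-21}$ to $7\times10^{-3}$. The proposal remains a gedankenexperiment.

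## I. Introduction

A light scalar field responsible for dark energy would generically mediate a fifth force. Screening mechanisms, such as the chameleon [1], symmetron [2] and environmental dilaton [3], hide this force near dense bodies while leaving small residual effects that can be searched for [4].

Quantum nonlocality has recently been added to the list of probes. Spins moving in a gravitational field undergo Wigner rotations, which change the outcome of a Bell test performed with fixed analyzers [5,6]. Feleppa, Lambiase and Vagnozzi [7] applied this to screening. They considered a singlet whose members travel with rapidity $\zeta$ through angles $\pm\bar\varphi$ on a circle of radius $r$, held by a force that exerts no torque. They obtained the CHSH parameter

$$
\mathscr S=2\sqrt2\cos^2\Delta_0,\qquad
\Delta_0\simeq\bar\varphi\left[\tfrac12\zeta^2-2U+(1-\gamma)U\right], \tag{1}
$$

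where $U=GM/r$ is calibrated with satellite orbits and $\gamma$ is the post-Newtonian parameter. The last term is the screening signal. They found it to be at most comparable to the rest for the chameleon, and $3\times10^{-5}$ of it for the symmetron and dilaton. They estimated that a precision $\delta\mathscr S/\mathscr S\sim10^{-18}$ would be needed, against a current benchmark of $10^{-3}$. Near-Earth data have since tightened the allowed signal [8].

The quadratic response in Eq. (1) is easily cured, since analyzers in the plane of the rotation respond linearly (see, e.g., Ref. [9]). The harder problems are that the angle is tiny, and that it appears only after larger kinematic and GR terms have been subtracted using an external value of $GM$. Here we solve both, by using the magnetic torque of the guiding field, which Ref. [7] leaves out. Our main result is Eq. (22).

We draw on several earlier ideas. The contribution of confining fields to gravitational spin precession is well known for storage rings in GR [10–13]. Figure-eight rings are a standard way of cancelling spin precession in flat space [14], and related two-energy rings have been proposed for dipole-moment and axion searches [15]. The rescaled spatial metric used below is familiar from Geroch's treatment of Einstein's equations [16]. To our knowledge, the new elements are the expression of guided spin transport through that metric, the resulting null tests of the conformal factor, and the limits on their gain.

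In Sec. II we derive the transport law. In Sec. III we apply it to scalar-tensor theories, construct the Bell test and specialize to the three mechanisms. Sec. IV gives numerical estimates and discusses detectability, and Sec. V concludes. We set $c=\hbar=1$.

## II. Guided spin evolution in static space-time

Let matter couple to the static Jordan-frame metric

$$
\widetilde{ds}^2=-N^2dt^2+h_{ij}dx^idx^j . \tag{2}
$$

We write $e_0=N^{-1}\partial_t$, $\boldsymbol\alpha=\nabla\ln N$, and $D$ for the Levi-Civita connection of $h$. We consider a test particle of mass $m$, charge $q$ and gyromagnetic factor $g=2(1+a)$. Its spin obeys the Bargmann-Michel-Telegdi equation [17]: relative to a Fermi-Walker frame, it precesses with angular velocity $-(gq/2m)\mathbf B'$ per unit proper time, where $\mathbf B'$ is the rest-frame magnetic field. "Exact" will always mean exact within this description, which ignores radiation and spin-dependent forces.

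The particle follows a prescribed track with arc length $l$, unit tangent $\mathbf n$ and curvature vector $\mathbf k=D\mathbf n/dl$. As in Ref. [7], its rapidity $\zeta$ relative to static observers is constant. We set

$$
\Gamma=\cosh\zeta,\qquad p=\sinh\zeta,\qquad v=p/\Gamma ,
$$

so that the four-velocity is $u=\Gamma e_0+p\,\mathbf n$.

Choose unit normals $\mathbf e_1,\mathbf e_2$ whose derivatives $D\mathbf e_i/dl$ are parallel to $\mathbf n$. We call $(\mathbf n,\mathbf e_1,\mathbf e_2)$ the track frame. A pure boost takes it to the rest-frame triad $(w,\mathbf e_1,\mathbf e_2)$, with $w=p\,e_0+\Gamma\mathbf n$. The spin components in this triad form the Bloch vector in the usual Wigner basis.

For a spatial vector $\mathbf X$ along the worldline, the connection of Eq. (2) gives

$$
\nabla_ue_0=\Gamma\boldsymbol\alpha,\qquad
\nabla_u\mathbf X=p\frac{D\mathbf X}{dl}+\Gamma(\boldsymbol\alpha\cdot\mathbf X)\,e_0 .
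$$

Splitting $\boldsymbol\alpha$ into parts along and normal to $\mathbf n$, we find

$$
\nabla_uu=\Gamma\alpha_\parallel w+\mathbf f,\qquad
\mathbf f=p^2\mathbf k+\Gamma^2\boldsymbol\alpha_\perp , \tag{3}
$$

$$
\nabla_uw=\Gamma\alpha_\parallel u+p\Gamma(\mathbf k+\boldsymbol\alpha_\perp),\qquad
\mathbf e_2\cdot\nabla_u\mathbf e_1=0 . \tag{4}
$$

By Eq. (4), the triad rotates relative to a Fermi-Walker frame with angular velocity $p\Gamma\,\mathbf n\times(\mathbf k+\boldsymbol\alpha)$.

The acceleration in Eq. (3) is supplied by fields $\mathbf E$ and $\mathbf B$, with $\mathbf B\cdot\mathbf n=0$. The longitudinal electric field keeps $\zeta$ constant and exerts no torque. Let a fraction $\eta$ of the transverse force be electric, so that

$$
q\Gamma\mathbf E_\perp=\eta m\mathbf f,\qquad
q\Gamma v\,\mathbf n\times\mathbf B=(1-\eta)m\mathbf f .
$$

Since $\mathbf B'=\Gamma(\mathbf B-v\,\mathbf n\times\mathbf E)$, the magnetic precession is

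$$
-\frac{gq}{2m}\mathbf B'=\xi v\,\mathbf n\times\mathbf f,\qquad
\xi=\frac g2\left(\eta+\frac{1-\eta}{v^2}\right). \tag{5}
$$

An electric guide has $\xi=g/2$, and a magnetic guide has $\xi=g/(2v^2)$. For $g\ne0$, crossed fields realize any real $\xi$. The torque-free force of Refs. [5–7] corresponds to $\xi=0$.

Subtracting the rotation of the triad and dividing by $dl/d\tau=p$, we obtain the precession per unit length in the track frame:

$$
\boldsymbol\Omega=\Gamma\,\mathbf n\times\left[(\xi v^2-1)\mathbf k+(\xi-1)\boldsymbol\alpha\right]. \tag{6}
$$

We now rescale the spatial metric. Under $h\to e^{2\omega}h$, with unit vectors identified by rescaling, the derivative of a unit vector $\mathbf X$ along the track acquires the term $[(\mathbf X\cdot\nabla\omega)\mathbf n-(\mathbf X\cdot\mathbf n)\nabla\omega]\,dl$. The track frame is therefore unchanged, while

$$
\mathbf k\,dl\to(\mathbf k-\nabla_\perp\omega)\,dl . \tag{7}
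$$

Using a check to denote quantities built from $\check h=N^2h$, Eq. (6) becomes

$$
\boldsymbol\Omega\,dl=\mathbf n\times\left[-P\,\check{\mathbf k}\,d\check l+Q\,\nabla\ln N\,dl\right], \tag{8}
$$

$$
P=\Gamma(1-\xi v^2),\qquad Q=\Gamma\left[\xi(1+v^2)-2\right]. \tag{9}
$$

Direct substitution gives two identities:

$$
2P+Q=\frac{\xi}{\Gamma},\qquad (1+v^2)P+v^2Q=\frac1\Gamma . \tag{10}
$$

As checks, a magnetic guide has $-P=a\Gamma$, the usual spin tune. An electric guide has $Q=[a(2\Gamma^2-1)-1]/\Gamma$, the known coefficient of gravitational precession under electric focusing [11,13].

## III. Isolating screening in nonlocal correlations

### A. Scalar-tensor theories

In the theories of interest, matter couples to $F^2(\phi)$ times the Einstein-frame metric. The latter, labelled $E$, obeys Einstein's equations with the scalar included in the source. Thus

$$
N=FN_E,\qquad h=F^2h_E,\qquad \check h=F^4\check h_E .
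$$

By Eqs. (7), (8) and (10), the entire dependence on $F$ at fixed Einstein-frame metric is

$$
\boldsymbol\Omega\,dl=\boldsymbol\Omega_E\,dl_E+\frac{\xi}{\Gamma}\,\mathbf n\times\nabla\ln F\,dl . \tag{11}
$$

For $\xi=0$ the spin does not see $F$ at all, in agreement with the conformal invariance of Fermi-Walker transport [18]. The screening term in Eq. (1) therefore enters through the satellites that calibrate $GM$. A torque is needed for the spins themselves to detect the scalar.

We next show that $\check h_E$ is almost flat. Let $\psi=\ln N_E$, and let $\rho$ and $\Pi_{ij}$ be the total Einstein-frame energy density and spatial stress, with trace $\Pi$. With all operations referred to $h_E$, the static field equations are

$$
R_{ij}=D_iD_j\psi+\psi_i\psi_j+8\pi G\left[\Pi_{ij}-\tfrac12(\Pi-\rho)h^E_{ij}\right],
$$

$$
D^2\psi+|\nabla\psi|^2=4\pi G(\rho+\Pi).
$$

The Ricci tensor of $\check h_E=e^{2\psi}h_E$ is

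$$
\check R_{ij}=R_{ij}-D_iD_j\psi+\psi_i\psi_j-(D^2\psi+|\nabla\psi|^2)h^E_{ij}
=2\psi_i\psi_j+8\pi G(\Pi_{ij}-\Pi h^E_{ij}),
$$

and its Einstein tensor is

$$
\check G_{ij}=2\psi_i\psi_j-|\nabla\psi|^2h^E_{ij}+8\pi G\,\Pi_{ij}. \tag{12}
$$

Both the tidal field and the mass density have cancelled. In three dimensions $\check G_{ij}$ determines the full curvature, which is thus of second order in the gravitational field for a self-gravitating body.

This already gives a null test for an arbitrary closed track around an arbitrary static source. Choose $\xi=2/(1+v^2)$, so that $Q=0$, and let $v\to0$, so that $P\to1$. For an electric guide this means $g=4$. The remaining term in Eq. (8) then cancels the rotation of the track frame, and the spin is parallel transported in $\check h$.

The holonomy angle of a connection is bounded by the integral of the norm of its curvature over any spanning disc $\Sigma$ [19]. For a surface element with unit normal $\mathbf z$, that norm is $|\check G\mathbf z|$. The first two terms of Eq. (12) form $|\nabla\psi|^2$ times an orthogonal matrix. The Einstein-frame part of the rotation therefore obeys

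$$
|\Theta_E|\le\int_\Sigma\left(|\nabla\psi|^2+8\pi G\|\Pi\|\right)dA_E , \tag{13}
$$

where $\|\Pi\|$ is the largest principal stress in magnitude. By Eq. (11), the scalar adds the rotation vector $2\oint d\mathbf x\times\nabla\ln F$ at leading order. This test has no amplification, which we now provide.

### B. Nonlocal correlations

Suppose that the background is symmetric under reflection in an equatorial plane, diffeomorphic to $\mathbb R^2$, with unit normal $\mathbf z$. No axial symmetry is required. The plane is totally geodesic and $\boldsymbol\alpha$ is tangent to it.

For a closed track in this plane, write $\mathbf k=k\,\mathbf z\times\mathbf n$ and $\boldsymbol\nu=\mathbf n\times\mathbf z$. All rotations in Eq. (8) are then about $\mathbf z$ and commute. In one lap the spin turns by $-\Theta$, where

$$
\Theta=P\oint\check k\,d\check l+Q\,\mathcal I,\qquad
\mathcal I=\oint\partial_\nu\ln N\,dl . \tag{14}
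$$

The track frame returns to itself, so no convention for comparing distant frames is needed. On a circular arc with $\xi=0$, the same integrand gives $\Gamma\bar\varphi[1-r\partial_r(\Phi+\Psi)]$ in terms of the usual metric potentials, as in Ref. [7].

Let $j$ be the turning number of the track, and $W(x)$ its winding number about the point $x$. The Gauss-Bonnet formula reads $\oint\check k_E\,d\check l_E=2\pi j-\int W\check K\,d\check A$. Because the plane is totally geodesic, its Gaussian curvature $\check K$ is minus the normal-normal component of $\check G$. Equations (7) and (12), with $\partial_z\psi=0$, then give

$$
\oint\check k\,d\check l=2\pi j+2\mathcal F+\mathcal R , \tag{15}
$$

$$
\mathcal F=\oint\partial_\nu\ln F\,dl,\qquad
\mathcal R=\int W\left(8\pi G\,\Pi_{zz}-|\nabla\psi|^2\right)dA_E . \tag{16}
$$

Now emit a singlet from a point of the track. Each particle has its own guide and completes $n_A$ or $n_B$ laps, counted as negative for the reverse direction. The singlet is invariant under a common rotation, so only $\Delta=n_A\Theta_A-n_B\Theta_B$ matters:

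$$
\Delta=\mathcal A\,(2\pi j+2\mathcal F+\mathcal R)+(n_AQ_A-n_BQ_B)\,\mathcal I,
\qquad \mathcal A=n_AP_A-n_BP_B . \tag{17}
$$

For analyzers in the equatorial plane at angles $\vartheta_A$ and $\vartheta_B$, the correlator is $-\cos(\vartheta_A-\vartheta_B+\Delta)$. Choose $\vartheta_A=0,\pi/2$ and $\vartheta_B=5\pi/4,3\pi/4$, labelling each pair of settings by $0,1$. The same four correlators give two CHSH combinations:

$$
\begin{aligned}
\mathscr S&=E_{00}+E_{01}+E_{10}-E_{11}=2\sqrt2\cos\Delta,\\
\mathscr S_\perp&=E_{00}-E_{01}-E_{10}-E_{11}=2\sqrt2\sin\Delta .
\end{aligned} \tag{18}
$$

The first certifies nonlocality and the second responds linearly. These settings extract unit Fisher information on $\Delta$ per pair, which is the quantum limit for this state [9].

In Eq. (17), the term $2\pi j\mathcal A$ is the flat-space precession. The term containing $\mathcal I$ is the only GR contribution of first order, with $\mathcal I\simeq2\pi U$ for a circle around the Earth. For $\mathcal A\ne0$ and $\mathcal I\ne0$, both vanish if and only if

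$$
j=0,\qquad n_AQ_A=n_BQ_B . \tag{19}
$$

We call such a test *blind*. The first condition is met by a figure-eight with one lobe around the Earth. Neither condition involves the gravitational field.

Equation (10) restricts the gain $\mathcal A$ of a blind test in two ways.

- If both guides are torque-free, then $Q=-2P$, and Eq. (19) forces $\mathcal A=0$. No choice of speeds or lap numbers makes the torque-free scheme both blind and sensitive.
- If both particles have the same speed, the second identity in Eq. (10) gives, for any species and guides,

$$
\mathcal A=\frac{n_A-n_B}{\Gamma(1+v^2)},\qquad |\mathcal A|\le|n_A|+|n_B| . \tag{20}
$$

Amplification thus requires a torque and two different speeds. These also suffice. Take two particles of the same species in magnetic guides, moving in the same direction. Equation (9) gives

$$
vP=-ap,\qquad vQ=2ap+\frac{1+a}{p}.
$$

Let both travel for the same time $T$, measured by static observers along a track of length $L$, so that $n_i=v_iT/L$. Then

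$$
n_AQ_A-n_BQ_B=\frac TL\,(p_A-p_B)\left(2a-\frac{1+a}{p_Ap_B}\right).
$$

For unequal speeds, this vanishes precisely when

$$
\sinh\zeta_A\,\sinh\zeta_B=\frac{g}{2(g-2)} . \tag{21}
$$

Solutions exist whenever $g>2$ or $g<0$. Along them, $v_A/v_B$ runs continuously from $1$ to $\infty$, so every rational lap ratio $n_A/n_B>1$ is attained. Inserting this into Eq. (17), we arrive at

$$
\boxed{\;\Delta=-a\,(\sinh\zeta_A-\sinh\zeta_B)\,\frac TL\left[\,2\oint\partial_\nu\ln F\,dl+\mathcal R\,\right]\;} \tag{22}
$$

Equation (22) involves no post-Newtonian expansion, and no assumption about the scalar potential, range or profile. The gain per lap of particle $A$ has magnitude $|a|\Gamma_A(1-p_B/p_A)$, which grows without bound with $\Gamma_A$.

### C. Application to screening mechanisms

Take a spherical Earth of radius $R$. Let the track be a circle of isotropic radius $r$, joined to an outer lobe of radius $b\ll r$ that is traversed in the opposite sense. We drop relative corrections of order $b/r$ and $U$ in each term. As in Ref. [7], we also neglect the gravitational field of the scalar potential and of the ambient medium.

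The space is then asymptotically flat. Applying Gauss-Bonnet to large circles shows that the total curvature of the plane vanishes, so $W$ may be replaced by $W-1$ in Eq. (16). Only the exterior contributes. With $\Pi_{zz}=-\phi'^2/2$ and a $1/r$ scalar profile,

$$
\mathcal R=\pi U^2+\frac\pi2\left(\frac{r\phi'}{M_{\rm Pl}}\right)^2 .
$$

The first term agrees with the Schwarzschild value $2\pi[(1-U)/\sqrt{1-2U}-1]$, in which $U$ refers to the areal radius. Relative to $2\mathcal F$, the second term is $\phi'r/(8M_{\rm Pl}^2\,d\ln F/d\phi)$. This is below $10^{-9}$ for all the examples in Sec. IV, and we drop it. Equation (22) becomes

$$
\Delta=-a\,(p_A-p_B)\,\frac Tr\left(\sigma+\frac{U^2}{2}\right),\qquad
\sigma\equiv2r\,\partial_r\ln F . \tag{23}
$$

If $\ln F$ varies as $1/r$, then $\sigma=(1-\gamma)U$, the same quantity that appears in Eq. (1). The ratio of the screening and GR contributions is now

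$$
\frac{\Delta_{\rm scr}}{\Delta_{\rm GR}}=\frac{2\sigma}{U^2}. \tag{24}
$$

For a screened Earth and a long-range field, we use the standard approximate profile $\phi\simeq\phi_\infty(1-R/r)$ [7,20]. The chameleon has $\ln F=\beta_m\phi/M_{\rm Pl}$, the symmetron has $\ln F\simeq\phi^2/2M_{\rm sym}^2$, and the dilaton has the latter form with $M_{\rm sym}^2\to M_{\rm Pl}^2/A_2$. Hence

$$
\sigma_{\rm cham}=\frac{2\beta_m\phi_\infty}{M_{\rm Pl}}\frac Rr,\qquad
\sigma_{\rm sym}=\frac{2\phi_\infty^2}{M_{\rm sym}^2}\frac Rr\left(1-\frac Rr\right), \tag{25}
$$

and likewise for the dilaton. The factor $1-R/r$ is absent from Ref. [7]. It appears because our test probes the coupling on the track rather than its asymptotic value.

## IV. Results and discussion

We keep the altitude of $500$ km used in Ref. [7], so that $r=6.88\times10^6$ m, $U=6.45\times10^{-10}$ and $U^2/2=2.1\times10^{-19}$. At the rapidity $5\times10^{-5}$ used there, the first two terms in Eq. (1) nearly cancel and leave a background of magnitude $4\times10^{-11}$ per radian.

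A large anomaly is obtained with an ion carrying an unpaired electron. The ground state of $^{40}$Ca$^+$ has spin $1/2$ and $g_J\simeq2.0023$, and entangled Zeeman states of such ions have been prepared [21]. Referred to the mass and charge of the ion, $g=-g_Jm/m_e$, so $a\simeq-7.29\times10^4$.

We choose $n_A=2n_B$. Equation (21) is then $p_Ap_B\simeq1/2$, or $12v_B^4+5v_B^2-1\simeq0$, which gives

$$
v_A=0.769,\quad v_B=0.384,\quad p_A=1.201,\quad p_B=0.416 .
$$

The guiding fields on the main lobe are about $22\,\mu$T and $7.5\,\mu$T. Equation (23) gives

$$
\Delta\simeq2.5\times10^6\left(\frac{T}{1\,{\rm s}}\right)\left(\sigma+2.1\times10^{-19}\right). \tag{26}
$$

### A. Chameleon screening

The largest signal allowed in Ref. [7] is $\sigma\simeq4\times10^{-11}$, where the screening and GR terms of Eq. (1) are equal. At that point Eq. (24) gives $2\times10^8$. This improvement factor is the same throughout the parameter space considered there.

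The later LAGEOS-2 analysis [8] requires $|(2+2\gamma-\beta)/3-1|\lesssim2.1\times10^{-3}$, where $\beta$ is the second post-Newtonian parameter. For the chameleon, with $\beta_m\geq1$ as in Ref. [8], this implies $\sigma\lesssim2\times10^{-12}$. The table compares the two schemes at this value. We take $\bar\varphi=\pi$ in Eq. (1) and use the corresponding flight time, $T=1440$ s, for both.

| Quantity | Scheme of Ref. [7] | Blind test |
|---|---|---|
| Background competing with $\sigma$ | $4\times10^{-11}$ | $2.1\times10^{-19}$ |
| Screening/GR ratio | $0.05$ | $1\times10^{7}$ |
| Relative spin angle from screening (rad) | $1.3\times10^{-11}$ | $7\times10^{-3}$ |
| Change in CHSH combination, divided by $2\sqrt2$ | $2\times10^{-21}$ | $7\times10^{-3}$ |
| External value of $GM$ required | Yes | No |

Of the roughly eighteen orders of magnitude gained in the CHSH signal, about nine come from the larger angle and the rest from the linear readout. The signal reaches $10^{-3}$ after $200$ s, and resolving that level takes about $10^6$ pairs.

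Lunar laser ranging constrains screened models more strongly still [22]. The table is therefore a comparison of methods, and we do not claim that this parameter point is viable.

### B. Symmetron and dilaton screening

Here $1-R/r=0.073$, so the screening/GR ratio improves by a factor $1.4\times10^7$. At the best points of Ref. [7], it rises from $3\times10^{-5}$ to about $4\times10^2$.

Those points are now excluded. With $\beta-1=\phi_\infty^2/(2M_{\rm sym}^2\Phi_N^2)$ and the Earth's surface potential $\Phi_N=7\times10^{-10}$, the bound of Ref. [8] gives $\phi_\infty^2/M_{\rm sym}^2\lesssim6\times10^{-21}$. Hence $\sigma\lesssim10^{-21}$ for both models, which our example does not reach.

### C. Detectability

Equation (26) describes an ideal apparatus. We list the main departures from it, quoting tolerances at $\sigma=2\times10^{-12}$.

*Speed tuning.* A fractional mismatch between $v_AQ_A$ and $v_BQ_B$ readmits the first-order GR term. Since $|vQ|=3.24|a|$ and $p_A-p_B=0.785$, the mismatch must be well below $0.24\,\sigma/U\simeq7\times10^{-4}$.

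*Equal energy on the two lobes.* A difference $\delta\Gamma$ between the lobes adds $2\pi|a|(n_A-n_B)\,\delta\Gamma$ to the angle. This requires $\delta\Gamma\ll2\sigma$, or an electrostatic potential difference well below $0.15$ V.

*Stray transverse fields.* By Eqs. (5) and (9), a mean radial electric field $E$ on the main lobe, at fixed track, changes the rotation of each spin by $(1+a)qET/(m\Gamma p)$. This requires $E\ll5\times10^{-9}$ V/m, the most severe of these demands.

*The Earth's rotation.* In a stationary axisymmetric field, reflection in a meridional plane reverses both the angular momentum $J$ and the sense of spin rotation. The mirror-image experiment therefore gives $\Delta'(J)=-\Delta(-J)$. The combination $(\Delta-\Delta')/2$ keeps the static signal and contains no term linear in $J$.

We have not analyzed beam dynamics, departures from planarity, time-dependent tides, or field-dependent corrections to the ionic $g$ factor. Two guides encircling the Earth are far beyond present technology. The amplification is also not a quantum effect, and polarized beams would rotate by the same angles. The singlet rejects the common GR rotation automatically, and halves the variance of $\Delta$ relative to two independent spins.

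## V. Conclusions

A guided spin responds to a static gravitational field through two terms: the curvature of its track in the metric $N^2h$, and the gradient of $\ln N$. In GR that metric is flat at first order, while in screened theories it carries the factor $F^4$. Cancelling the gradient term between two entangled spins, on a track of zero turning number, therefore isolates the scalar field up to an explicit second-order remainder.

The resulting Bell signal, Eq. (22), holds for any scalar profile and needs no calibration of the Earth's mass. Within the class of tests considered, its amplification requires both a magnetic torque and unequal speeds. For the chameleon, it brings the idealized signal from far below the benchmark CHSH precision to above it, leaving control of the guiding fields as a principal obstacle. Whether similar cancellations can be useful on laboratory-sized tracks, where the scalar is sourced by nearby masses, remains open.
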